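\documentclass[12pt, letterpaper, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}

\title{\large \bf The capacity of coding into a source:\\ limited common randomness and arbitrary sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal, Sahai and Mitter showed that, given common randomness, a black box that reproduces an iid source within distortion $D$ can carry bits at every rate below $R(D)$. We find the capacity of this problem for every rate of common randomness and every exponent of the box's excess-distortion probability, with a strong converse. We also remove the assumptions on the source. With unlimited common randomness, the capacity equals the operational rate-distortion function for every source and every distortion measure. With limited common randomness, we find it for every stationary ergodic source on a finite alphabet.
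\end{abstract}

\section{Introduction}

Shannon's theorem \cite{Shannon} turns a reliable bit pipe of rate above $R(D)$ into a system that reproduces a source within distortion $D$. Agarwal, Sahai and Mitter \cite{ASM} reversed this construction. Take any black box, or \emph{attacker}, that reproduces $n$ letters of an iid source within distortion $D$, except with probability $f(n)\to0$. They showed that a transmitter and a receiver who share common randomness (a \emph{key}) can send bits through it at every rate below $R(D)$. Their theorem raises three questions.
\begin{enumerate}
\item How much key is needed? A scheme using $O(n\log n)$ bits is sketched in \cite{ASM}, and with no key the capacity is zero \cite{AKM}.
\item The designer knows $f(n)$. Does a faster decay allow a higher rate?
\item For which sources is the theorem true? It is known for $\psi$-mixing sources \cite{PartII} and, in a related formulation, for ``sphere packing optimal'' sources \cite{EF}.
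\end{enumerate}

The first two questions are linked. Take fair bits and Hamming distortion. The attacker may erase any set of $f(n)2^n$ words, so the inputs that represent a single message must be spread over a larger set than that. The spreading can be done with the key, or with private noise at the transmitter, which the receiver must then overcome along with the attack. We will see that, with $n\rho$ bits of key and $f(n)=2^{-nE+o(n)}$, the capacity reaches $R(D)$ in this example if and only if $\rho+E\ge1$.

Our main result is a formula for the capacity at every $(\rho,E)$, for every iid source on a finite alphabet. The theorem of \cite{ASM} corresponds to the corner $\rho=\infty$, $E=0$. The answer to the third question is that no assumption on the source is needed.

Section~\ref{sec:form} formulates the problem and Section~\ref{sec:main} states the main result. Section~\ref{sec:conn} relates it to earlier work. It is proved in Section~\ref{sec:proofs} and discussed in Section~\ref{sec:comments}. Sections~\ref{sec:arb} and~\ref{sec:arbproof} treat arbitrary sources with unlimited key. Section~\ref{sec:erg} treats stationary ergodic sources with limited key, under both maximal and average error probability.

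\section{Problem Formulation}\label{sec:form}

Logarithms are to base 2, $[N]=\{1,\dots,N\}$, and bold letters denote sequences of length $n$.

\begin{itemize}
\item \emph{Alphabets and distortion.} Except in Sections~\ref{sec:arb} and~\ref{sec:arbproof}, $\cX$ and $\cY$ are finite, and $d:\cX\times\cY\to[0,\infty)$ has the usual normalization $\min_y d(x,y)=0$ for every $x$. We fix $0<D<d_{\max}=\max d$ and write $d_n(\bx,\by)=\frac1n\sum_i d(x_i,y_i)$.

\item \emph{Source.} This is a law $P_n$ on $\cX^n$ for each $n$. In the iid case $P_n=p^n$.

\item \emph{$\delta$-attacker.} This is any channel from $\cX^n$ to $\cY^n$ such that
\[
\Pr\big(d_n(\bX,\bY)>D\big)\le\delta\quad\text{when }\bX\sim P_n .
\]
It need not be causal or memoryless, and it may depend on the code. As in \cite{ASM,PartII}, an attacker is chosen for each block length.

\item \emph{Code.} There are $M$ messages. The key is a random variable with at most $K$ values. It is independent of the message, known to encoder and decoder, and hidden from the attacker. Encoder and decoder may also randomize privately. A sequence of codes has \emph{rate} $R$ if $\log M=nR+o(n)$, and \emph{key rate} $\rho$ if $\log K\le n\rho+o(n)$.

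\item \emph{Error.} The maximal error $e(\delta)$ of a code is the supremum of its error probability over all messages and all $\delta$-attackers. This is the criterion of \cite{PartII}.

\item \emph{Capacity.} When $f$ is not specified, $R$ is \emph{achievable} if for every $f(n)\to0$ there are codes of rate $R$ with $e(f(n))\to0$. The capacity is the supremum of the achievable rates.
\end{itemize}

\section{Main results - iid case}\label{sec:main}

For a joint law $\pi$ of $(V,X)$, where $V$ takes finitely many values, put
\begin{align}
J(\pi)&=\sum_{v,x}\pi(v,x)\log\frac{\pi(x|v)}{p(x)}=I(V;X)+\KL(\pi_X\|p),\\
G(\pi,\rho,D)&=\sup_{U:\ I(U;X|V)\le\rho}\ \ \min_{W:\ \EE d(X,Y)\le D} I(U,V;Y).\label{eq:G}
\end{align}
Here $U$ takes finitely many values, and the joint law is $\pi(v,x)\pi(u|v,x)W(y|v,x)$. Define
\begin{equation}
C(\rho,E)=\sup_{\pi:\ J(\pi)\le E}G(\pi,\rho,D).
\end{equation}
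When $V$ is constant and $X\sim p$, (\ref{eq:G}) becomes
\begin{equation}\label{eq:Gamma}
\Gamma(\rho)=\sup_{U:\ I(U;X)\le\rho}\ \ \min_{W:\ \EE d(X,Y)\le D} I(U;Y),\qquad U-X-Y .
\end{equation}

In both theorems below the source is iid $p$, $\rho\ge0$, $0\le E<\infty$, and $f(n)\to0$ with $f(n)=2^{-nE+o(n)}$.

\begin{theorem}\label{th:direct}
For every $0\le R<C(\rho,E)$ there are codes of rate $R$ and key rate $\rho$ with $e(f(n))\to0$.

Moreover $C(\rho,0)=\Gamma(\rho)$. For $R<\Gamma(\rho)$ the codes can be chosen so that every message produces an input with law exactly $p^n$, and $e(\delta)\le\delta+o(1)$ uniformly in $\delta$.
\end{theorem}
\vspace{0.1in}

For $\rho\ge H(p)$ the choice $U=X$ gives $\Gamma(\rho)=R(D)$. So the rates of \cite{ASM} need at most $nH(p)+o(n)$ bits of key. The converse holds in the strong form.

\begin{theorem}\label{th:converse}
If $R>C(\rho,E)$, every sequence of codes of rate $R$ and key rate $\rho$ has $e(f(n))\to1$.
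\end{theorem}
\vspace{0.1in}

The variable $V$ is the part of the codeword that the attacker can recognize. It moves the input away from the source law, and is paid for by $E$. The variable $U$ is the part that the key hides, and is paid for by $\rho$. The remaining randomness in $X$ is private noise.

\section{Connections to separation theorems, AVCs and watermarking}\label{sec:conn}

An extension of \cite{ASM} to stationary ergodic sources was conjectured, for ``many'' such sources, in \cite{AMS}. The $\psi$-mixing case is proved in \cite{PartII}. Elkayam and Feder \cite{EF} treat a given general channel. They assume that, outside a set of vanishing probability, every distortion ball has source probability at most $2^{-nR(D)+o(n)}$, and they ask whether this can be relaxed. A covering-packing duality for a source that is uniform on a type class appears in \cite{AMS,AM}. Theorem~\ref{th:oneshot} below is a duality of this kind for all sources at every block length. These papers do not limit the key rate.

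The closest results on key rate are in watermarking. Wang and Moulin \cite{WM} study codes that preserve the source law exactly, using a secret permutation. Jeon, Lee and Lim \cite{JLL}, building on Guo et al.\ \cite{Guo}, find the rate-key trade-off when the input law is prescribed for every message and the channel is a known memoryless one. Without side information their answer is $\max\{I(U;Y):I(U;X)\le\rho\}$, the function studied by Witsenhausen and Wyner \cite{WW}. They also treat a compound family of Gaussian attacks. By Lemma~\ref{lem:prop}(a), $\Gamma$ is the minimum of their expression over the test channels. What is added here is that one code attains this value against all non-causal attackers, that the converse is strong and assumes nothing about the input law, and the formula for $E>0$.

The attacker is an arbitrarily varying channel (AVC) that sees its input, and the proofs borrow several known devices. We shorten a random seed by Ahlswede's elimination technique \cite{Ahl}. Secret tags resolve a short list, as in \cite{Langberg,ASM}. The attacker sees $U$ only through noise, like the myopic adversary of \cite{DJL}. Quantizing $X$ to $U$ and then hashing comes from common randomness generation \cite{AC}, and maximal coupling is used to obtain an exact input law in \cite{JLL}. The quantized predictions in the converse follow the idea of the inherently typical subsets of Ahlswede, Yang and Zhang \cite{AYZ}. Greedy removal of balls, used in Section~\ref{sec:arbproof}, is the classical covering procedure; see \cite{SYM} for its use in lossy compression.

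\section{Proofs - iid case}\label{sec:proofs}

The two coding lemmas of this section are stated in enough generality to be used again in Section~\ref{sec:erg}.

\subsection{Properties of the formula}

Call $W$ \emph{admissible at level $D$} if $\EE d(X,Y)\le D$. Put
\[
F(\pi,W,r)=\sup\{I(U,V;Y):I(U;X|V)\le r\}.
\]

\begin{lemma}\label{lem:prop}
Let $0\le\epsilon<1$ and $\Delta\ge0$.
\begin{enumerate}
\item[(a)] $G(\pi,r,D)$ is the minimum of $F(\pi,W,r)$ over admissible $W$. Both $F$ and $G$ are concave, nondecreasing and 1-Lipschitz in $r\ge0$.
\item[(b)] For every $D'>0$, $G(\pi,r,D')\le G(\pi,r,D'/(1-\epsilon))+\epsilon\log|\cY|$.
\item[(c)] If $(1-\epsilon)\pi_X\le p$ entrywise and $H_\pi(X|V)\ge H(p)-\Delta$, then
\[
G(\pi,\rho,D)\le\Gamma(\rho)+\Delta+\epsilon\log(|\cX||\cY|^2).
\]
\item[(d)] $C(\rho,E)$ is continuous in $E\ge0$, and $C(\rho,0)=\Gamma(\rho)$.
\end{enumerate}
\end{lemma}

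\begin{IEEEproof}
(a) The admissible $W$ form a compact convex set, on which $I(U,V;Y)$ is continuous and convex. Given $U_0$ and $U_1$, let $U=(\theta,U_\theta)$ for an independent biased coin $\theta$. This averages $I(U;X|V)$, and it averages $I(U,V;Y)$ for all $W$ at once. These are the hypotheses of Fan's minimax theorem \cite{Fan}, which allows the supremum and the minimum in (\ref{eq:G}) to be exchanged.

The same averaging shows that $F$ is concave in $r$. It is nondecreasing, and $I(V;Y)\le F\le I(V;Y)+r$ by data processing. Hence it is 1-Lipschitz. The three properties pass to the minimum over $W$.

(b) Take $W$ admissible at level $D'/(1-\epsilon)$, and mix in a zero-distortion channel with weight $\epsilon$. The mixture is admissible at level $D'$. By convexity, $I(U,V;Y)$ grows by at most $\epsilon\log|\cY|$.

(c) Let $W(y|x)$ attain $\Gamma(\rho)=F(p,W,\rho)$. Under $\pi$ it is admissible at level $D/(1-\epsilon)$. Take any $U$ with $I(U;X|V)\le\rho$, and write $p=(1-\epsilon)\pi_X+\epsilon p'$. Define $(U^\circ,X^\circ)$ to be $((U,V),X)$ with probability $1-\epsilon$. Otherwise let $U^\circ$ be a new symbol and $X^\circ\sim p'$. Then $X^\circ\sim p$. With $Y^\circ$ the output of $W$,
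\begin{align*}
I(U^\circ;X^\circ)&\le H(p)-(1-\epsilon)H(X|U,V)\le\rho+\Delta+\epsilon\log|\cX|,\\
I(U^\circ;Y^\circ)&\ge(1-\epsilon)I(U,V;Y).
\end{align*}
By (a), $I(U,V;Y)\le\Gamma(\rho)+\Delta+\epsilon\log(|\cX||\cY|)$. Now apply (b).

(d) Clearly $C$ is nondecreasing in $E$ and $C(\rho,E)\ge\Gamma(\rho)$. If $J(\pi)\le E$, then $\KL(\pi_X\|p)\le E$ and $H(X|V)\ge H(\pi_X)-E$. So (c) applies with $\epsilon$ and $\Delta$ that tend to $0$ with $E$. This proves both claims at $E=0$.

Next let $0<E<E'$, $1-\epsilon=E/E'$ and $J(\pi')\le E'$. Form $\pi$ by using $\pi'$ with probability $1-\epsilon$, and otherwise a new value of $V$ with $X\sim p$. Then $J(\pi)\le E$. Any $U$ for $\pi'$ extends to $\pi$ by a constant. Any $W$ admissible for $\pi$ at level $D$ restricts to one admissible for $\pi'$ at level $D/(1-\epsilon)$. Using (b),
\[
G(\pi,\rho,D)\ge(1-\epsilon)G(\pi',\rho,D/(1-\epsilon))\ge G(\pi',\rho,D)-2\epsilon\log|\cY| .
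\]
Thus $C(\rho,E')-C(\rho,E)\le2(1-E/E')\log|\cY|$.
\end{IEEEproof}

\subsection{The direct part}

Fix a law $\pi$ of $(V,U,X)$. Put $I=I(U;X|V)$, and let $g$ be the minimum of $I(U,V;Y)$ over $W$ admissible at level $D$. Let $\Delta\ge0$, $D_n\to D$ and $\tau_n\to0$. Call $(\bv,\bx)$ \emph{typical} if $\pi^n(\bv,\bx)>0$ and its joint type is within $\tau_n$ of $\pi_{VX}$ in every entry.

The code below carries a message $m$ and a second, uniformly distributed message $b$. The second message is needed only for average error in Section~\ref{sec:erg}. For Theorem~\ref{th:direct} we take $R'=\Delta=0$.

\begin{lemma}\label{lem:direct}
Let $\mathcal T_n$ be a set of sequences $\bv$ with $\pi^n(\mathcal T_n)\ge\frac12$. Suppose that each $\bv\in\mathcal T_n$ comes with a law $P_\bv$ on $\cX^n$ and a set $A_\bv$ with $P_\bv(A_\bv)\ge1-\tau_n$, such that for $\bx\in A_\bv$,
\begin{equation}\label{eq:hyp}
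(\bv,\bx)\text{ is typical}\quad\text{and}\quad P_\bv(\bx)\le2^{n(\Delta+\tau_n)}\pi^n(\bx|\bv).
\end{equation}
Let $R,R'\ge0$ and $R+R'+\Delta<g$, with $R'=0$ unless $V$ is constant. Put $M=\lceil2^{nR}\rceil$ and $B=\lceil2^{nR'}\rceil$. Then there are codes of key rate $I-R'$ for pairs $(m,b)\in[M]\times[B]$ such that, for every $m$ and uniform $b$:
\begin{enumerate}
\item[(i)] the law of the input is a mixture of the laws $P_\bv$;
\item[(ii)] $\Pr(\text{decoding error and }d_n(\bX,\bY)\le D_n)\to0$, uniformly over $m$ and over all channels.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Every $o(1)$ below is uniform in the messages and sequences involved. Choose $\gamma>0$ with $R+R'+\Delta+6\gamma<g$, and put
\[
L=\lceil2^{n(I+2\gamma)}\rceil,\qquad K_0=\lceil2^{n(I-\Delta-R'-3\gamma)}\rceil .
\]
If $R'>0$, then $V$ is constant, so $g\le I$ and the exponent in $K_0$ is positive. In all cases, therefore,
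\begin{equation}\label{eq:sizes}
L/K_0\le2\cdot2^{n(\Delta+R'+5\gamma)},\qquad\text{and}\qquad BK_0=1\ \text{ or }\ BK_0\le4\cdot2^{n(I-\Delta-3\gamma)}.
\end{equation}
Say that $(\bv,\bu)$ \emph{matches} $\by$ if $I(U,V;Y)\ge g-\gamma$ under their joint type. For fixed $\by$ and $(\bv,\bu)\sim\pi^n$, a joint type $q$ has probability at most $2^{-n\KL(q\|\pi_{VU}\times q_Y)}\le2^{-nI_q(U,V;Y)}$, as in \cite{ASM}. So a match has probability at most $2^{-n(g-\gamma)+o(n)}$.

\textbf{Outer codebook}: Define
\[
a(\bv,\by)=\min\Big\{1,\ \frac{L}{K_0}\,\pi^n\big(\{\bu:(\bv,\bu)\text{ matches }\by\}\,\big|\,\bv\big)\Big\}.
\]
For $m\in[M]$ and $t\in[n^3]$, draw $\bv(m,t)$ independently from $\pi^n$ conditioned on $\mathcal T_n$. For each $\by$, the sum $S_\by=\sum_{m,t}a(\bv(m,t),\by)$ satisfies
\begin{equation}\label{eq:mean}
\EE S_\by\le2^{n(R+R'+\Delta+6\gamma-g)+o(n)}=o(1).
\end{equation}
Since $2^a\le1+a$ on $[0,1]$, we have $\EE2^{S_\by}\le\exp(\EE S_\by)\le2$ for large $n$. Hence $\Pr(S_\by>n^2)\le2^{1-n^2}$. By the union bound we can fix an outer codebook with
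\begin{equation}\label{eq:outer}
S_\by\le n^2\quad\text{for all }\by .
\end{equation}

\textbf{Inner codebook}: A \emph{seed} $\omega$ consists of the following, drawn independently for each $m$.
\begin{itemize}
\item A tag $t_m$, uniform on $[n^3]$. Write $\bv_m=\bv(m,t_m)$.
\item Words $\bu(m,j)$, $j\in[L]$, iid from $\pi^n(\cdot|\bv_m)$.
\item Thresholds $\theta(m,j)$, uniform on $[0,1]$, and labels $c(m,j)$, uniform on $[B]\times[K_0]$. These are independent of each other and of the above.
\end{itemize}
For $\bx\in A_{\bv_m}$ put
\[
\imath(\bu)=\log\frac{\pi^n(\bu|\bv_m,\bx)}{\pi^n(\bu|\bv_m)}=\log\frac{\pi^n(\bx|\bv_m,\bu)}{\pi^n(\bx|\bv_m)} .
\]
Let $j(m,\bx)$ be the first $j$, if there is one, with
\[
|\imath(\bu(m,j))-nI|\le n\gamma\qquad\text{and}\qquad\theta(m,j)\le2^{\imath(\bu(m,j))-n(I+\gamma)}.
\]
The \emph{label of $\bx$} is $c(m,j(m,\bx))$. If $\bx\notin A_{\bv_m}$ or no such $j$ exists, the label is a fresh uniform element of $[B]\times[K_0]$.

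\textbf{Decoding}: Given $\omega$, $k\in[K_0]$ and $\by$, list the pairs $(m,b)$ for which some $j$ has $c(m,j)=(b,k)$ and $(\bv_m,\bu(m,j))$ matching $\by$. Output the listed pair if there is exactly one. Otherwise declare an error.

\textbf{Error events}: Fix $m$, $t$, $\bx\in A_{\bv(m,t)}$ and $\by$ with $d_n(\bx,\by)\le D_n$. Condition on $t_m=t$, and let $(b,k)$ be the label of $\bx$. Given $k$ and $\by$, the decoder outputs $(m,b)$ unless one of the following occurs.
\begin{itemize}
\item $\mathcal E_1$: $j(m,\bx)$ does not exist.
\item $\mathcal E_2$: it exists, but $(\bv_m,\bu(m,j(m,\bx)))$ does not match $\by$.
\item $\mathcal E_3$: it exists, and some pair other than $(m,b)$ is listed.
\end{itemize}

Under $\pi^n(\cdot|\bv_m,\bx)$, $\imath$ is a sum of $n$ independent bounded terms with total mean $n(I+O(\tau_n))$. So the window $|\imath-nI|\le n\gamma$ has probability $1-o(1)$. Each $j$ therefore qualifies with probability $(1-o(1))2^{-n(I+\gamma)}$, independently. By the choice of $L$, $\Pr(\mathcal E_1)=o(1)$.

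The selected word has law $\pi^n(\cdot|\bv_m,\bx)$ conditioned on the window, and this conditioning changes probabilities by $o(1)$. Let $\hat W$ be the conditional type of $\by$ given $(\bv_m,\bx)$. By Chebyshev's inequality, with probability $1-o(1)$ the joint type of the four sequences is within $o(1)$ of $\pi(v,u,x)\hat W(y|v,x)$. This law has distortion at most $D+o(1)$. By compactness and continuity it has $I(U,V;Y)\ge g-o(1)$. Thus $\Pr(\mathcal E_2)=o(1)$.

The variables of a message $m'\ne m$ are independent of $k$. So $m'$ occurs in the list with probability at most $n^{-3}\sum_{t'}a(\bv(m',t'),\by)$. By (\ref{eq:outer}), these bounds add up to at most $1/n$. A pair $(m,b')$ with $b'\ne b$ exists only if $B>1$, in which case $V$ is constant. The labels are independent of the words and of $j(m,\bx)$. So some such pair is listed with probability at most $L/K_0$ times the probability of a match, which is $o(1)$ as in (\ref{eq:mean}). Thus $\Pr(\mathcal E_3)=o(1)$.

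Call $\omega$ \emph{bad for $(m,t,\bx,\by)$} if $t_m=t$ and one of $\mathcal E_1,\mathcal E_2,\mathcal E_3$ occurs. We have shown that
\begin{equation}\label{eq:bad}
\Pr\big(\omega\text{ is bad for }(m,t,\bx,\by)\big)=o(n^{-3}).
\end{equation}

\textbf{Uniformity of the label}: Given $\omega$ and $m$, let $\bX\sim P_{\bv_m}$. Let $\xi_m(\omega)$ be the total variation distance of the label of $\bX$ from uniform. Put $w_j=P_{\bv_m}\{\bx\in A_{\bv_m}:j(m,\bx)=j\}$. Every $\bx$ in this set satisfies $\pi^n(\bx|\bv_m)\le2^{-n(I-\gamma)}\pi^n(\bx|\bv_m,\bu(m,j))$. So (\ref{eq:hyp}) gives
\[
w_j\le2^{-n(I-\Delta-\gamma-\tau_n)}.
\]
The $w_j$ do not depend on the labels. Over the choice of labels, the probability of each label value has mean $1/(BK_0)$ and variance at most $\sum_jw_j^2/(BK_0)$. By Cauchy-Schwarz, the mean of $\xi_m$ over the labels is at most $(BK_0\max_jw_j)^{1/2}$. Also $\xi_m=0$ if $BK_0=1$. By (\ref{eq:sizes}),
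\begin{equation}\label{eq:xi}
\EE\,\xi_m=o(1).
\end{equation}

\textbf{Shortening the seed}: Draw $n^{10}$ independent seeds $\omega_s$. By Hoeffding's inequality, the average over $s$ of a $[0,1]$-valued function of the seed exceeds its mean by $n^{-4}$ with probability at most $e^{-2n^2}$. There are only $2^{O(n)}$ functions in (\ref{eq:bad}) and (\ref{eq:xi}). So we can fix the seeds in such a way that all these estimates hold for $\omega=\omega_s$ with $s$ uniform on $[n^{10}]$.

\textbf{Encoding}: The key is a uniform pair $(s,k)\in[n^{10}]\times[K_0]$, so the key rate is as claimed. For each $(s,m)$, take $\bX\sim P_{\bv_m}$ under the seed $\omega_s$. Couple its label with an exactly uniform pair $(b,k)$ so that the two differ with probability $\xi_m(\omega_s)$. Given $(s,m,b,k)$, the encoder samples $\bX$ from its conditional law given $(b,k)$ in this coupling.

Given $(s,m)$ the input has law $P_{\bv_m}$, which proves (i). For (ii), fix $m$ and a channel $W_n$. The label differs from $(b,k)$ with probability $o(1)$, and $\bX\notin A_{\bv_m}$ with probability at most $\tau_n$. The remaining errors with $d_n\le D_n$ have probability at most
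\[
\sum_{t\in[n^3]}\ \sum_{\bx\in A_{\bv(m,t)}}\ \sum_{\by:\,d_n(\bx,\by)\le D_n}P_{\bv(m,t)}(\bx)\,W_n(\by|\bx)\,\Pr_s\big(\omega_s\text{ is bad for }(m,t,\bx,\by)\big).
\]
This is at most $n^3\cdot o(n^{-3})=o(1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:direct}]
We use Lemma~\ref{lem:direct} with $R'=\Delta=0$, $D_n=D$ and $\tau_n=n^{-1/4}$.

Let $E=0$. By Lemma~\ref{lem:prop}(d), $R<\Gamma(\rho)$. Choose $V$ constant and $U$ with $I\le\rho$ and $g>R$. Take $P_\bv=p^n$, and let $A_\bv$ be the typical set. By (i) the input has law $p^n$, so a $\delta$-attacker exceeds $D$ with probability at most $\delta$. By (ii), $e(\delta)\le\delta+o(1)$.

Let $E>0$. By Lemma~\ref{lem:prop}(d) we can choose $\pi$ with $J(\pi_{VX})<E$, $I\le\rho$ and $g>R$. Let $A_\bv$ be the set of $\bx$ that are typical with $\bv$. Let $\mathcal T_n$ be the set of $\bv$ with $\pi^n(A_\bv|\bv)\ge\frac12$; its probability tends to 1. Let $P_\bv$ be $\pi^n(\cdot|\bv)$ conditioned on $A_\bv$. By typicality,
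\[
P_\bv(\bx)\le2^{nJ(\pi_{VX})+o(n)}p^n(\bx)\quad\text{for all }\bx .
\]
By (i), an $f(n)$-attacker exceeds $D$ on the coded input with probability at most $2^{nJ(\pi_{VX})+o(n)}f(n)\to0$. Now (ii) gives $e(f(n))\to0$.
\end{IEEEproof}

\subsection{The converse}

Call a map $\bx\mapsto\bv(\bx)\in\cV^n$ \emph{predictable} if each $v_i$ depends only on $x_1^{i-1}$. Write $\pi_\bx$ for the joint type of $(\bv(\bx),\bx)$. If $\pi_\bx=\pi$, then $p^n(\bx)=2^{-nJ(\pi)}\prod_i\pi(x_i|v_i)$. By predictability, the product sums to at most 1 over $\bx$. Hence
\begin{equation}\label{eq:count}
p^n\{\bx:\pi_\bx=\pi\}\le2^{-nJ(\pi)}.
\end{equation}

\begin{lemma}\label{lem:converse}
Let $\Pi$ be a nonempty family of laws of $(V,X)$, and let $R>\sup_{\pi\in\Pi}G(\pi,\rho,D)$. There is a finite set $\cV$ with the following property. Let $D_n\to D$, and let $P_n$ be any source such that $P_n\{\bx:\pi_\bx\notin\Pi\}\le\delta_n$ for every predictable map into $\cV^n$. Then, at distortion level $D_n$, every sequence of codes of rate $R$ and key rate $\rho$ has $e(\delta_n)\to1$.
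\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{lem:prop}(a,b), choose $\gamma>0$, $0<D'<D$ and $R_1<R$ such that $G(\pi,\rho+\gamma,D')\le R_1$ on $\Pi$. For each $\pi\in\Pi$, choose $W_\pi$ admissible at level $D'$ with
\begin{equation}\label{eq:Wpi}
F(\pi,W_\pi,\rho+\gamma)\le R_1 .
\end{equation}
Let $\cV$ be a finite set of laws on $\cX$ such that every law $q$ satisfies $q\le2^\gamma v$ for some $v\in\cV$. To construct it, take $v(x)$ proportional to $\lceil Nq(x)\rceil$, where $1+|\cX|/N\le2^\gamma$.

\textbf{The attack}: Let $Q_m$ be the law of the input given message $m$, averaged over the key. Choose $v_i\in\cV$, as a function of $(m,x_1^{i-1})$, with $Q_m(\cdot|x_1^{i-1})\le2^\gamma v_i$. On prefixes of probability zero the choice is arbitrary. For each $m$ this is a predictable map. If $\pi_\bx=\pi$, Gibbs' inequality gives
\begin{equation}\label{eq:Qm}
Q_m(\bx)\le2^{n\gamma}\prod_iv_i(x_i)\le2^{n\gamma}\prod_i\pi(x_i|v_i)=2^{-n(H_\pi(X|V)-\gamma)}.
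\end{equation}

The attacker aimed at $m$ computes $\pi=\pi_\bx$. If $\pi\notin\Pi$, it outputs a fixed word $\by_0$. Otherwise it draws $Y_i\sim W_\pi(\cdot|v_i,x_i)$ independently. If the result has distortion above $D_n$, it substitutes a word of distortion zero. This is a $\delta_n$-attacker. Given $\bx$ with $\pi_\bx\in\Pi$, the mean distortion before substitution is at most $D'$. By Chebyshev's inequality, substitution has probability $o(1)$ uniformly, and we omit it from now on at that cost.

\textbf{Conditioning on success}: Suppose that $e(\delta_n)\le1-\alpha$ along a subsequence, with $\alpha>0$. Let the message $\sM$ be uniform, let $\sK$ be the key, and use the attacker aimed at $\sM$. Decoding succeeds with probability at least $\alpha-o(1)$. Fixing the decoder's private randomness at its best value, we may assume that the decoder is a function $\phi(k,\by)$. The output $\by_0$ contributes at most $\Pr(\phi(\sK,\by_0)=\sM)\le1/M=o(1)$ to the probability of success.

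So with probability at least $\alpha/2-o(1)$, the triple $(\sM,\sK,\bX)$ has $\pi_\bX\in\Pi$ and conditional success probability at least $\alpha/2$. There are polynomially many types. Hence for one type $\pi\in\Pi$, the set of these triples with $\pi_\bX=\pi$ has probability $2^{-o(n)}$. \emph{From now on we condition on this set.} This does not change the law of $\bY$ given the triple.

The probability of $(m,k)$ is now at most $2^{o(n)}P_\sK(k)/M$, where $P_\sK$ is the original law of the key. Since divergence is nonnegative,
\begin{equation}\label{eq:HM}
H(\sM|\sK)\ge nR-o(n).
\end{equation}
The probability of $(m,\bx)$ is at most $2^{o(n)}Q_m(\bx)/M$. By (\ref{eq:Qm}),
\begin{equation}\label{eq:HX}
H(\bX|\sM,\sK)\ge H(\sM,\bX)-\log(MK)\ge n\big(H_\pi(X|V)-\gamma-\rho\big)-o(n).
\end{equation}

We use the blowing-up lemma \cite{Marton86} in this form: under any product measure on $\cY^n$, a set of probability at least $\alpha/2$ has a Hamming neighborhood of radius $n^{2/3}$ with probability $1-o(1)$, uniformly in the measure and the set. Given the triple, $\bY$ has a product law. So with probability $1-o(1)$, $\sM$ is one of the values $\phi(\sK,\by')$ with $\by'$ within distance $n^{2/3}$ of $\bY$. There are $2^{o(n)}$ such values. By Fano's inequality for lists, $H(\sM|\sK,\bY)=o(n)$. With (\ref{eq:HM}),
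\begin{equation}\label{eq:IY}
I(\sM,\sK;\bY)\ge nR-o(n).
\end{equation}

\textbf{Reduction to one letter}: Let $T$ be uniform on $[n]$ and independent of the rest. Put $U=(\sM,\sK,X_1^{T-1},T)$. Then $V_T$ is a function of $U$, and $(V_T,X_T)$ has law exactly $\pi$. Given $(U,X_T)$, the letter $Y_T$ has law $W_\pi(\cdot|V_T,X_T)$. By (\ref{eq:HX}) and the chain rule,
\[
I(U;X_T|V_T)=H_\pi(X|V)-\tfrac1nH(\bX|\sM,\sK)\le\rho+\gamma+o(1).
\]
The letters $Y_1^{i-1}$ are generated from $(\sM,X_1^{i-1})$ by independent noise. Therefore
\[
H(Y_i|\sM,\sK,Y_1^{i-1})\ge H(Y_i|\sM,\sK,X_1^{i-1},Y_1^{i-1})=H(Y_i|\sM,\sK,X_1^{i-1}).
\]
Together with $H(\bY)\le nH(Y_T)$, this gives $I(\sM,\sK;\bY)\le nI(U;Y_T)$. By (\ref{eq:IY}), (\ref{eq:Wpi}) and the Lipschitz property of $F$, we get $R\le R_1+o(1)$. This is a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:converse}]
By Lemma~\ref{lem:prop}(d), choose $E'>E$ with $C(\rho,E')<R$. Let $\Pi=\{\pi:J(\pi)\le E'\}$. By (\ref{eq:count}), Lemma~\ref{lem:converse} applies with $\delta_n=(n+1)^{|\cV||\cX|}2^{-nE'}$. This is at most $f(n)$ for large $n$.
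\end{IEEEproof}

\section{Comments on the result}\label{sec:comments}

\emph{A key of linear length is necessary when $E=0$.} Let $W$ output a fixed letter with probability $D/d_{\max}$, and a letter of distortion zero otherwise. By convexity and data processing,
\begin{equation}\label{eq:slope}
\Gamma(\rho)\le(1-D/d_{\max})\,\rho .
\end{equation}
So $o(n)$ bits of key support no positive rate, even with private randomization.

\emph{The key rate needed for $R(D)$.} Suppose that some test channel $W^*$ attaining $R(D)$ has distinct rows on the support of $p$. Then $\Gamma(\rho)=R(D)$ if and only if $\rho\ge H(p)$. Indeed, by the support lemma \cite{CK}, $F(p,W^*,\rho)$ is attained by a $U$ with at most $|\cX|+1$ values. If $\Gamma(\rho)=R(D)$, this $U$ has $I(U;Y)=I(X;Y)$, that is, $I(X;Y|U)=0$. Then $U$ determines the row $W^*(\cdot|X)$, and hence $X$. So $\rho\ge I(U;X)=H(p)$.

\emph{Rates above $R(D)$.} If $\rho\ge\log|\cX|$, then $U=X$ is optimal in (\ref{eq:G}), and the minimizing $W$ can ignore $V$. Writing $R_q$ for the rate-distortion function of $q$, we get
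\[
C(\rho,E)=\sup\{R_q(D):\KL(q\|p)\le E\}.
\]
This is the inverse of Marton's source coding exponent \cite{Marton74}, and it can exceed $R(D)$.

\emph{Fair bits with Hamming distortion.} Let $D<\frac12$, let $h$ be the binary entropy, and put $a*b=a(1-b)+b(1-a)$. The constraints give $H(X|U,V)\ge1-\rho-E$. For $\rho+E\le1$, the binary symmetric attack and Mrs.\ Gerber's lemma \cite{WZ} give
\[
C(\rho,E)\le1-h\big(D*h^{-1}(1-\rho-E)\big).
\]
Equality holds for $E=0$. To see this, let $U$ be $X$ flipped with probability $a=h^{-1}(1-\rho)$. Every admissible $W$ has $\Pr(U\ne Y)\le a*D$, and Fano's inequality gives $I(U;Y)\ge1-h(a*D)$. If $\rho+E\ge1$, take $U=X$ uniform and $H(X|V)=\min(\rho,1)$ to get $C=1-h(D)$. This proves the claim in the introduction.

\emph{Computing $C$.} Restricting $V$ to the set $\cV$ in the proof of Lemma~\ref{lem:converse} loses at most $\gamma$. Indeed, replace $V$ by a function $V'\in\cV$ of $V$ with $\pi(\cdot|V)\le2^\gamma V'$, and replace $U$ by $(U,V)$. This does not increase $J$ and gives the attacker no new channels. It costs at most $I(V;X|V')\le\gamma$ in key rate.

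\emph{What is not covered.} Key rate zero allows $2^{o(n)}$ keys, so for $E>0$ the theorems do not give the capacity with no key at all. We also do not determine the key trade-off for infinite alphabets, or for average error when $E>0$.

\section{Theorem - arbitrary sources}\label{sec:arb}

Now the key is unrestricted and there is no block structure. Let $\cX$ and $\cY$ be any measurable spaces, $P$ any law on $\cX$, and $d$ any measurable distortion. The \emph{ball} around $y$ is $\mathcal B(y)=\{x:d(x,y)\le D\}$. For $0<\eta<1$, let $N(\eta)\le\infty$ be the least number of balls whose union has probability at least $1-\eta$. This is the size of the best lossy source code with excess-distortion probability $\eta$.

\begin{theorem}\label{th:oneshot}
Let $M\ge1$ and $0<\eta<1$.
\begin{enumerate}
\item[(a)] For every integer $1\le L<N(\eta)$ there is a code with $M$ messages such that, for all $\delta$,
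\[
e(\delta)\le\frac\delta\eta+\frac{(M-1)\ln(1/\eta)}{L}.
\]
\item[(b)] If $\delta\ge\eta$, or if a $0$-attacker exists, every code with $M$ messages has
\[
e(\delta)\ge\min\Big\{1,\frac\delta\eta\Big\}\Big(1-\frac{N(\eta)}M\Big).
\]
\end{enumerate}
\end{theorem}
\vspace{0.1in}

For any sequence of sources and distortion measures, define the operational rate-distortion function
\[
R_{\rm op}(D)=\sup_{0<\eta<1}\ \liminf_{n\to\infty}\frac1n\log N_n(\eta).
\]

\begin{corollary}\label{cor:general}
With unlimited key, the capacity is $R_{\rm op}(D)$ for every sequence of sources and distortion measures.

In particular, take a stationary source on any alphabet, with a nonnegative additive distortion such that $\EE d(X_1,y_0)<\infty$ for some $y_0$. Every rate below $\lim_{D'\downarrow D}R(D')$ is achievable, where $R(D')=\inf_n\frac1n\inf\{I(\bX;\bY):\EE d_n(\bX,\bY)\le D'\}$.
\end{corollary}
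\vspace{0.1in}

The two bounds in Theorem~\ref{th:oneshot} also agree beyond first order. Suppose that a $0$-attacker exists. Fix $0<\delta<\epsilon<1$, and let $M^*$ be the supremum of the $M$ for which $e(\delta)\le\epsilon$ is possible. For $\delta\le\eta_-<\delta/\epsilon<\eta_+<1$, the theorem gives
\[
\log N(\eta_+)-O(1)\le\log M^*\le\log N(\eta_-)+O(1),
\]
with constants that depend only on $\delta,\epsilon,\eta_\pm$. Suppose now that $\log N_n(\eta)=nR(D)+\sigma\sqrt n\,\mathsf Q^{-1}(\eta)+o(\sqrt n)$ for every $\eta$, where $\mathsf Q$ is the Gaussian tail function. Such expansions are proved for memoryless sources, under regularity conditions, in \cite{IK,KV}. Letting $\eta_\pm\to\delta/\epsilon$ gives
\[
\log M^*=nR(D)+\sigma\sqrt n\,\mathsf Q^{-1}(\delta/\epsilon)+o(\sqrt n).
\]

\section{Proofs - arbitrary sources}\label{sec:arbproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:oneshot}]
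(a) We first find a substitute for the typical set. Put $\theta=\ln(1/\eta)/L$ and start with $A=\cX$. While some ball has $P(A\cap\mathcal B(y))>\theta P(A)$, delete that ball from $A$. After $L$ deletions we would have $P(A)\le e^{-\theta L}=\eta$, contrary to $L<N(\eta)$. So the process stops earlier. Fewer than $N(\eta)$ balls have been deleted, so the final set satisfies
\[
P(A)>\eta,\qquad P(\mathcal B(y)\,|\,A)\le\theta\quad\text{for every }y .
\]

\textbf{Codebook Construction}: The key is a list of $M$ independent codewords with law $P(\cdot|A)$.

\textbf{Decoding}: Output the index of the unique codeword in $\mathcal B(y)$, if there is one.

Since $P(\cdot|A)\le P/\eta$, the transmitted codeword lies outside $\mathcal B(Y)$ with probability at most $\delta/\eta$. Each other codeword is independent of $Y$, and so lies in $\mathcal B(Y)$ with probability at most $\theta$. The union bound gives (a).

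(b) We may assume $N(\eta)<\infty$. With probability $\min\{1,\delta/\eta\}$, let the attacker quantize its input with the best source code. Otherwise let it act as a $0$-attacker. This is a $\delta$-attacker. When it quantizes, its output takes at most $N(\eta)$ values. For each value of the key, a uniform message is then decoded correctly with probability at most $N(\eta)/M$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:general}]
If $0\le R<R_1<R_{\rm op}(D)$, there is an $\eta$ with $N_n(\eta)>2^{nR_1}$ for all large $n$. Part (a) with $L=\lfloor2^{nR_1}\rfloor$ gives $e(f(n))\le f(n)/\eta+o(1)$.

If $R>R_1>R_{\rm op}(D)$, choose $n_1<n_2<\cdots$ with $N_{n_j}(1/(j+1))\le2^{n_jR_1}$. Put $f(n)=1/(j+1)$ for $n_j\le n<n_{j+1}$. By part (b), codes of rate $R$ have $e(f(n_j))\to1$.

For a stationary source, add the word $(y_0,\dots,y_0)$ to the best source code, and use it on the uncovered set. For every $c>0$, the expected distortion is at most
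\[
D'=D+c\eta+\EE\,(d(X_1,y_0)-c)^+ .
\]
Hence $\log(N_n(\eta)+1)\ge nR(D')$. Taking $c$ large and then $\eta$ small brings $D'$ arbitrarily close to $D$.
\end{IEEEproof}

\section{Stationary-Ergodic Sources}\label{sec:erg}

We return to finite alphabets and limited key. Let the source be stationary and ergodic, with entropy rate $H$. No mixing is assumed. Let $p_\ell$ be the law of $X_1^\ell$, and put
\[
\Delta_\ell=H(p_\ell)/\ell-H ,
\]
which is nonnegative and tends to 0. Let $\ell\,\Gamma_\ell(\rho)$ be the quantity (\ref{eq:Gamma}) for the letter law $p_\ell$, the distortion $d_\ell$ and the key rate $\ell\rho$. The \emph{average error} of a code is the supremum, over attackers, of its error probability for a uniform message.

\begin{theorem}\label{th:erg}
For every $\rho\ge0$ the limit $\Gamma_\infty(\rho)=\lim_\ell\Gamma_\ell(\rho)$ exists, and $|\Gamma_\infty(\rho)-\Gamma_\ell(\rho)|\le\Delta_\ell$ for all $\ell$. At key rate $\rho$:
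\begin{enumerate}
\item[(a)] the capacity under maximal error is $\Gamma_\infty(\rho)$;
\item[(b)] the capacity under average error is the unique solution $R$ of $R=\Gamma_\infty(R+\rho)$.
\end{enumerate}
In both cases, for each rate above capacity there is an $f(n)\to0$ for which the error of every sequence of codes tends to 1.
\end{theorem}
\vspace{0.1in}

For $\rho\ge H+\Delta_\ell$, $\Gamma_\ell(\rho)$ is the $\ell$-th order rate-distortion function. Since $\Gamma_\ell$ is 1-Lipschitz, $\Gamma_\infty(\rho)=R(D)$ for all $\rho\ge H$. So key rate $H$ suffices for the full rate $R(D)$ under maximal error, and key rate $H-R(D)$ suffices under average error. For an iid source, $\Delta_1=0$ and $\Gamma_\infty=\Gamma$.

\begin{IEEEproof}
\textbf{Blocking}: Fix $\ell$. The process of consecutive $\ell$-blocks need not be ergodic, so we cycle through the phases, following Gallager \cite[Sec.~9.8]{Gallager}. Put $q=\lfloor n/\ell^2\rfloor-1$. Take the $n'=\ell q$ disjoint windows of length $\ell$ that start at
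\[
1+j(\ell q+1)+i\ell,\qquad0\le j<\ell,\quad0\le i<q .
\]
They miss fewer than $2\ell^2$ positions of $[n]$. Let $\bZ\in(\cX^\ell)^{n'}$ be their contents.

The type of $\bZ$ tends to $p_\ell$ in probability. To see this, let $S$ be the shift, and let $\varphi$ be the indicator that $X_1^\ell$ equals a given word. By the mean ergodic theorem, $\frac1q\sum_{i<q}\varphi\circ S^{i\ell}$ converges in $L^1$ to an $S^\ell$-invariant function $\varphi^*$. By stationarity, the frequency of the word among the windows with index $j$ is within $o(1)$ of $\varphi^*\circ S^j$ in $L^1$. The function $\frac1\ell\sum_{j<\ell}\varphi^*\circ S^j$ is $S$-invariant, so by ergodicity it equals $\EE\varphi$.

Let $P_Z$ be the law of $\bZ$. We have $P_Z(\bZ)\le nP_n(\bX)$ except with probability at most $|\cX|^{2\ell^2}/n$. By the Shannon-McMillan theorem, $P_Z(\bZ)\le2^{-nH+o(n)}$ with probability tending to 1. A typical $\bz$ has $p_\ell^{n'}(\bz)=2^{-n'H(p_\ell)+o(n)}$. So there are $\tau_{n'}\to0$ and sets $A$ with $P_Z(A)\ge1-\tau_{n'}$ on which
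\begin{equation}\label{eq:dom}
\bz\text{ is typical for }p_\ell\qquad\text{and}\qquad P_Z(\bz)\le2^{n'(\ell\Delta_\ell+\tau_{n'})}\,p_\ell^{n'}(\bz).
\end{equation}
We apply the lemmas of Section~\ref{sec:proofs} to $\bZ$, with $p_\ell$ in place of $p$ and all rates multiplied by $\ell$. Each residue class of $n$ modulo $\ell^2$ is treated separately, so that $n'$ determines $n$.

\textbf{Direct part}: Suppose that $R,R'\ge0$ and
\begin{equation}\label{eq:ergach}
R+R'<\Gamma_\ell(\rho+R')-\Delta_\ell .
\end{equation}
Choose $V$ constant and $U$ with $I\le\ell(\rho+R')$ and $g>\ell(R+R'+\Delta_\ell)$. By (\ref{eq:dom}), Lemma~\ref{lem:direct} applies with $P_\bv=P_Z$, $\Delta=\ell\Delta_\ell$ and distortion levels $nD/(\ell n')\to D$. Its code has key rate $\rho$ per source letter.

The encoder fills the missing positions from their conditional law given $\bZ$, and the decoder ignores those positions. The input then has law exactly $P_n$, and any attacker induces a channel on the windows. If $d_n\le D$, the average distortion on the windows is at most $nD/(\ell n')$. So for every $m$ and uniform $b$, the error against an $f(n)$-attacker is at most $f(n)+o(1)$.

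\textbf{Converse}: Let $R>\Gamma_\ell(\rho)+\Delta_\ell$, and put
\[
\Pi=\{\pi:(1-\epsilon)\pi_X\le p_\ell,\ \ J(\pi)\le\ell\Delta_\ell+\epsilon\}.
\]
On $\Pi$ we have $H(X|V)\ge H(\pi_X)-\ell\Delta_\ell-\epsilon$, and $\pi_X\to p_\ell$ uniformly as $\epsilon\to0$. By Lemma~\ref{lem:prop}(c), $\sup_\Pi G(\pi,\ell\rho,D)<\ell R$ for small $\epsilon>0$. By (\ref{eq:count}) and (\ref{eq:dom}), uniformly over predictable maps into a fixed finite alphabet,
\[
P_Z\{\bz:\pi_\bz\notin\Pi\}\le\tau_{n'}+2^{-n'\epsilon+o(n)}\to0 .
\]
Let $f(n)$ be this bound, for the alphabet $\cV$ of Lemma~\ref{lem:converse}. Consider attackers that act on the windows and output a fixed letter elsewhere. Against them, a code for $\bX$ is a code for $\bZ$. An $f(n)$-attacker for $\bZ$ at level $(nD-2\ell^2d_{\max})/(\ell n')$ gives an $f(n)$-attacker for $\bX$ at level $D$. These levels tend to $D$, so Lemma~\ref{lem:converse} gives $e(f(n))\to1$.

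\textbf{Maximal error}: Take $R'=0$ in (\ref{eq:ergach}). Since rate 0 is always achievable, the two parts show that the capacity is within $\Delta_\ell$ of $\Gamma_\ell(\rho)$ for every $\ell$. This proves the existence of the limit, the stated bound, and (a) with its strong converse.

\textbf{Average error}: Each $\Gamma_\ell$ is concave, nondecreasing, nonnegative and satisfies (\ref{eq:slope}), and so does $\Gamma_\infty$. Hence $\Gamma_\infty$ has Lipschitz constant less than 1. The function $R-\Gamma_\infty(R+\rho)$ is therefore strictly increasing and has a unique zero $R^*\ge0$.

If $R'<R^*$, then (\ref{eq:ergach}) holds with $R=0$ for large $\ell$. The uniform message $b$ is then delivered at rate $R'$.

Conversely, take codes of rate $R>R^*$ and key rate $\rho$. Add a shared uniform shift, modulo $M$, to the message. The new codes have key rate $R+\rho$, and their maximal error equals the average error of the old codes. Since $R>\Gamma_\infty(R+\rho)$, the strong converse for (a) gives an $f(n)\to0$ for which this error tends to 1.
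\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Shannon} C.~E. Shannon, ``Coding theorems for a discrete source with a fidelity criterion,'' \emph{IRE Nat. Conv. Rec.}, part 4, pp. 142--163, 1959.

\bibitem{ASM} M.~Agarwal, A.~Sahai, and S.~Mitter, ``Coding into a source: a direct inverse rate-distortion theorem,'' in \emph{Proc. 44th Allerton Conf.}, 2006, pp. 569--578; arXiv:cs/0610142.

\bibitem{AKM} M.~Agarwal, S.~Kopparty, and S.~Mitter, ``The universal capacity of channels with given rate-distortion in the absence of common randomness,'' in \emph{Proc. 47th Allerton Conf.}, 2009, pp. 700--707.

\bibitem{PartII} M.~Agarwal, S.~Mitter, and A.~Sahai, ``Layered black-box, behavioral interconnection perspective and applications to problems in communications, Part II: stationary sources satisfying $\psi$-mixing criterion,'' \emph{Commun. Inf. Syst.}, vol.~17, no.~4, 2017; arXiv:1703.05348.

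\bibitem{EF} N.~Elkayam and M.~Feder, ``Information spectrum approach to the source channel separation theorem,'' arXiv:1306.6288.

\bibitem{AMS} M.~Agarwal, S.~Mitter, and A.~Sahai, ``A universal, operational theory of unicast multi-user communication with fidelity criteria,'' arXiv:1302.5860.

\bibitem{AM} M.~Agarwal and S.~Mitter, ``A randomized covering-packing duality between source-coding and channel-coding,'' arXiv:1505.06130.

\bibitem{WM} Y.~Wang and P.~Moulin, ``Perfectly secure steganography: capacity, error exponents, and code constructions,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008; arXiv:cs/0702161.

\bibitem{JLL} J.~Jeon, M.~Lee, and S.~H. Lim, ``On the information-theoretic limits of latent-space watermarking through pretrained generators,'' arXiv:2609.24377.

\bibitem{Guo} S.~Guo, T.~Kann, T.~Baluta, and M.~R. Bloch, ``Covert multi-bit LLM watermarking: an information theory and coding approach,'' arXiv:2605.16709.

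\bibitem{WW} H.~S. Witsenhausen and A.~D. Wyner, ``A conditional entropy bound for a pair of discrete random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, 1975.

\bibitem{Ahl} R.~Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~44, pp. 159--175, 1978.

\bibitem{Langberg} M.~Langberg, ``Private codes or succinct random codes that are (almost) perfect,'' in \emph{Proc. 45th IEEE FOCS}, 2004.

\bibitem{DJL} B.~K. Dey, S.~Jaggi, and M.~Langberg, ``Sufficiently myopic adversaries are blind,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.

\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography, Part II: CR capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, 1998.

\bibitem{AYZ} R.~Ahlswede, E.-H. Yang, and Z.~Zhang, ``Identification via compressed data,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, 1997.

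\bibitem{SYM} S.~Saito, H.~Yagi, and T.~Matsushima, ``Variable-length lossy compression allowing positive overflow and excess distortion probabilities,'' arXiv:1701.01800.

\bibitem{Fan} K.~Fan, ``Minimax theorems,'' \emph{Proc. Nat. Acad. Sci. USA}, vol.~39, pp. 42--47, 1953.

\bibitem{Marton86} K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, 1986.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge Univ. Press, 2011.

\bibitem{Marton74} K.~Marton, ``Error exponent for source coding with a fidelity criterion,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, 1974.

\bibitem{WZ} A.~D. Wyner and J.~Ziv, ``A theorem on the entropy of certain binary sequences and applications, Part I,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, 1973.

\bibitem{IK} A.~Ingber and Y.~Kochman, ``The dispersion of lossy source coding,'' arXiv:1102.2598.

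\bibitem{KV} V.~Kostina and S.~Verd\'u, ``Fixed-length lossy compression in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{Gallager} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\end{thebibliography}
\end{document}
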